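# Lax idempotency implies pseudocommutativity: a proof by cancelling units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slattery proved that every lax-idempotent strong relative pseudomonad is pseudocommutative. We give a short, complete proof in the same generality. We regard the unit of the strength as an arrow from a map to its strengthening. Lax idempotency makes these arrows cancellable, and every axiom of a pseudocommutativity follows by cancelling at most three of them.

## 1. Introduction

**Known results.** Hyland and Power [HP] introduced pseudocommutative 2-monads, extending Kock's commutative monads [Ko]. López Franco [LF], extending work of Power, Cattani and Winskel [PCW], proved that lax-idempotent 2-monads are pseudocommutative, in a unique way. His proof uses closed structure, which is not available for the relative pseudomonads of Fiore, Gambino, Hyland and Winskel [FGHW].

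Slattery [S, Theorem 5.4] proved the relative theorem, on arbitrary 2-multicategories. The result also appears in his thesis [S2]. I know of no other proof at this generality. The comparison below is with [S], as I have not seen the text of the thesis.

In [S] the pseudocommutativity $\gamma$ is defined by a formula involving a unit, a pseudonaturality constraint and a counit, and this formula is substituted into each axiom. Invertibility takes diagrams with 14 and 6 vertices. The unit axioms take diagrams with 10 and 5 vertices. The remaining three axioms lead to large diagrams that are described but not displayed.

**What is new.** The contribution is the proof. We arrange that units compose as ordinary arrows $f\to f^x\to f^{xy}$, and we define $\gamma$ by
$$\gamma\cdot\eta_y\cdot\eta_x=\eta_x\cdot\eta_y .$$
Invertibility and the braiding axiom are then immediate, and each of the other axioms is a calculation of two or three lines. Slattery's formula is never expanded; it is recovered at the end. We also verify that $\gamma$ is pseudonatural, which [S] leaves implicit, and that it is unique.

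Section 2 recalls the definitions. Section 3 is the whole proof, and it uses no result from the literature. Section 4 is a by-product: it shows directly that a lax-idempotent strong relative pseudomonad is multicategorical. In [S] this goes through a separate theorem on arbitrary pseudocommutative relative pseudomonads [S, Theorem 4.7], which we neither use nor reprove.

**Credit.** The ingredients are classical. Our arrows are those of a Grothendieck construction, and $\gamma$ is the canonical isomorphism between two left adjoints of one functor. Deriving coherence from the universal property of a Kan extension is the method of [MW] and [FGHW, §5], and it is used for presheaves in [S, §6]. Rule (M) below is [FGHW, Lemma 3.2(i)] and [S, Lemma 3.6(1)]; we include its proof, which is Kelly's argument [Ke].

## 2. Definitions and statement

Let $\mathbb C$ and $\mathbb D$ be 2-multicategories, that is, multicategories enriched in categories. Let $J:\mathbb D\to\mathbb C$ be a pseudo-multifunctor, or just a 2-functor on unary maps.

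We name the input slots of a map instead of numbering them. We write $f\circ_x g$ for substitution in slot $x$, and a dot for vertical composition of 2-cells.

### The hypothesis

A *strong relative pseudomonad* $T$ along $J$ [S, Definition 3.3] has the following data.

- For each $X\in\mathbb D$, an object $TX$ and a map $i:JX\to TX$.
- *Strengthening* functors $f\mapsto f^x$. They act on maps with a target $TZ$, and change a chosen slot $x$ from type $JX$ to type $TX$.
- Natural invertible 2-cells, where $w$ is a slot of $g$:
$$\eta_{f,x}:f\Rightarrow f^x\circ_x i,\qquad \mu_{f,g}:(f^x\circ_xg)^w\Rightarrow f^x\circ_xg^w,\qquad \theta:i^x\Rightarrow 1 .$$

In [S], $\eta$ and $\mu$ are written $\tilde t$ and $\hat t$. We drop subscripts that the context determines, and put $f^{xy}=(f^x)^y$. When only one slot of each map is in play, we write $f^*$ for $f^x$ and use juxtaposition for substitution. The two axioms are
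$$\mu_{f,g}h^*\cdot\mu_{f^*g,h}=f^*\mu_{g,h}\cdot\mu_{f,g^*h}\cdot(\mu_{f,g}h)^*, \tag{A1}$$
$$f^*\theta\cdot\mu_{f,i}\cdot(\eta_f)^*=1. \tag{A2}$$

Write $F|_S$ for the result of substituting $i$ into each slot in a set $S$. For a unary map $a$ of $\mathbb D$, put $Ta=(i\circ Ja)^*$ and $\iota_a=\eta_{i\circ Ja}:i\circ Ja\Rightarrow Ta\circ i$.

Strengthening is required to be pseudonatural in all arguments. There are three kinds of change of argument $\Phi$:

- **(a)** $\Phi F=F\circ_zg$, where $g$ is any map and the slot $z$ is not being strengthened;
- **(b)** $\Phi F=Ta\circ F$;
- **(c)** $\Phi F=F\circ_zJa$ before the slot $z$ is strengthened, and $\Phi F=F\circ_zTa$ afterwards.

Each has an invertible constraint $\varphi:(\Phi f)^x\Rightarrow\Phi(f^x)$. In case (a) we call it $\kappa$; in [S] it is written $\sim$.

Each also has a comparison $\rho:\Phi(F|_S)\Rightarrow(\Phi F)|_S$. This is the identity, except in case (c) with $z\in S$, where it is a whiskering of $\iota_a$. Naturality of $\eta$ with respect to changes of argument is the modification axiom
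$$\varphi|_x\cdot\eta_{\Phi f,x}=\rho\cdot\Phi(\eta_{f,x}). \tag{A3}$$
This axiom is used but not displayed in [S]; see Section 5.

Finally, $T$ is *lax-idempotent* [S, Definition 5.3] if each $(-)^x$ is left adjoint to $(-)|_x$ with unit $\eta$. We write $\varepsilon$ for the counit.

### The conclusion

A *pseudocommutativity* [S, Definition 4.1] consists of invertible 2-cells $\gamma_{ts}:f^{ts}\Rightarrow f^{st}$, for each map $f$ and each pair of strengthenable slots with $s$ to the left of $t$. Put $\gamma_{st}=\gamma_{ts}^{-1}$, so that $\gamma_{xy}:f^{xy}\Rightarrow f^{yx}$ is defined for either order of $x$ and $y$.

The family must be natural in $f$ and satisfy
$$\Phi\gamma_{xy}\cdot\varphi\cdot\varphi^y=\varphi\cdot\varphi^x\cdot\gamma_{xy}
\ :\ (\Phi f)^{xy}\Rightarrow\Phi(f^{yx}), \tag{C0}$$
$$\gamma_{xy}|_y\cdot\eta_{f^x,y}=\kappa\cdot(\eta_{f,y})^x
\ :\ f^x\Rightarrow f^{yx}|_y, \tag{C1}$$
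$$(\gamma_{xy}\circ_xg^w)\cdot\kappa\cdot(\mu_{f,g})^y
=\mu_{f^y,g}\cdot\big((\gamma_{xy}\circ_xg)\cdot\kappa\big)^w\cdot\gamma_{wy}
\ :\ (f^x\circ_xg)^{wy}\Rightarrow f^{yx}\circ_xg^w, \tag{C2}$$
$$(\gamma_{yz})^x\cdot\gamma_{xz}\cdot(\gamma_{xy})^z=\gamma_{xy}\cdot(\gamma_{xz})^y\cdot\gamma_{yz}
\ :\ f^{xyz}\Rightarrow f^{zyx}. \tag{C3}$$

Condition (C0) is pseudonaturality in all arguments. After moving invertible cells across the equations, the other conditions are the five axioms of [S]:

- (C1) and (C2) with $(x,y)=(t,s)$ are axioms (1) and (4);
- (C1) and (C2) with $(x,y)=(s,t)$ are axioms (2) and (3);
- (C3), with $x,y,z$ listed from right to left, is the braiding axiom (5).

**Theorem.** *Every lax-idempotent strong relative pseudomonad has a unique pseudocommutativity. Its component $\gamma_{ts}$ is the composite*
$$f^{ts}\xrightarrow{\ (\eta_{f,s})^{ts}\ }(f^s\circ_si)^{ts}\xrightarrow{\ \kappa^s\ }(f^{st}\circ_si)^s\xrightarrow{\ \varepsilon\ }f^{st}.$$

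## 3. Proof of the theorem

### Step 1. Units are cancellable arrows

An **arrow** $u:f\to F$ with **support** $S$ is a 2-cell $f\Rightarrow F|_S$. Ordinary 2-cells are the arrows with empty support.

If $v:F\to G$ has support $S'$ disjoint from $S$, define $v\cdot u:f\to G$ to be the 2-cell $v|_S\cdot u$, with support $S\cup S'$. Restrictions in different slots commute strictly, so this composition is well defined and associative.

Arrows can also be substituted into one another. Given $u:f\to F$, $v:g\to G$ and a slot $z$ outside the support of $u$, the 2-cell $u\circ_zv$ is an arrow $f\circ_zg\to F\circ_zG$. By the interchange law, $\circ_z$ preserves composition of arrows.

Likewise, a change of argument $\Phi$ sends an arrow $u$ to the arrow $\Phi u:\Phi f\to\Phi F$ given by $\rho\cdot\Phi(u)$. This also preserves composition, by interchange.

Each unit is an arrow $\eta_x:f\to f^x$. Put
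$$\eta_{x_1\dots x_n}=\eta_{x_n}\cdots\eta_{x_1}:f\to f^{x_1\dots x_n}.$$
For $x\notin S$, the adjunction at $F|_S$ says that $v\mapsto v\cdot\eta_x$ is a bijection from arrows $f^x\to F$ with support $S$ to arrows $f\to F$ with support $S\cup\{x\}$. Iterating gives:

> **(U)** Every arrow $f\to F$ with support $\{x_1,\dots,x_n\}$ equals $\alpha\cdot\eta_{x_1\dots x_n}$ for a unique 2-cell $\alpha$.

### Step 2. Four rules

We have
$$\alpha^x\cdot\eta_x=\eta_x\cdot\alpha\quad\text{for every 2-cell }\alpha, \tag{N}$$
$$\varphi\cdot\eta_x=\Phi\eta_x,\quad\text{in particular}\quad\kappa\cdot\eta_x=\eta_x\circ_zg, \tag{P}$$
$$\mu_{f,g}\cdot\eta_w=f^x\circ_x\eta_w, \tag{M}$$
$$\gamma_{xy}\cdot\eta_{xy}=\eta_{yx}. \tag{G}$$

Rule (N) is naturality of $\eta$, and (P) is (A3).

Rule (G) is our *definition* of $\gamma_{xy}$, by (U), for either order of $x$ and $y$. It gives $\gamma_{yx}\cdot\gamma_{xy}\cdot\eta_{xy}=\eta_{xy}$. By (U) and symmetry, $\gamma_{xy}$ and $\gamma_{yx}$ are mutually inverse.

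To prove (M), take $h=i$ in (A1) and postcompose with $f^*g^*\theta$. On the left use interchange and then (A2). On the right use (A2) and then naturality of $\mu$. The result is
$$\mu_{f,g}\cdot(\eta_{f^*g}^{-1})^*=\mu_{f,g}\cdot(f^*\eta_g^{-1}\cdot\mu_{f,g}i)^*.$$
Now $\mu_{f,g}$ is invertible, and $(-)^*$ is faithful because $\eta$ is a natural isomorphism. Hence $\mu_{f,g}i\cdot\eta_{f^*g}=f^*\eta_g$, which is (M).

### Step 3. The axioms

By (U), it suffices to check each equation after precomposing with units.

**Naturality.** Let $\alpha:f\Rightarrow f'$. By (N) and (G), both $\gamma_{xy}\cdot\alpha^{xy}$ and $\alpha^{yx}\cdot\gamma_{xy}$ become $\eta_{yx}\cdot\alpha$ when precomposed with $\eta_{xy}$.

**(C0).** By (N) and (P),
$$\varphi\cdot\varphi^y\cdot\eta_{xy}=\varphi\cdot\eta_y\cdot\varphi\cdot\eta_x=\Phi\eta_{xy},$$
and likewise with $x$ and $y$ exchanged. By (G), both sides of (C0) therefore become $\Phi\eta_{yx}$ when precomposed with $\eta_{xy}$.

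**(C1).** Precompose with $\eta_x$ and compare the resulting 2-cells $f\Rightarrow f^{yx}|_{\{x,y\}}$. The left side gives $\gamma_{xy}\cdot\eta_{xy}$. By (N) and (P), the right side gives $(\eta_{f^y,x}\circ_yi)\cdot\eta_{f,y}$, which is $\eta_{yx}$. These agree by (G).

**(C2).** Write $\circ$ for $\circ_x$, and put $\lambda=\gamma_{xy}\cdot\eta_y:f^x\to f^{yx}$. Precompose with $\eta_{wy}$. Using first (G) and (N), and then (P) and (M), the two sides become
$$\big((\gamma_{xy}\circ g^w)\cdot\kappa\cdot\eta_y\big)\cdot\big(\mu_{f,g}\cdot\eta_w\big)=(\lambda\circ g^w)\cdot(f^x\circ\eta_w),$$
$$\big(\mu_{f^y,g}\cdot\eta_w\big)\cdot\big((\gamma_{xy}\circ g)\cdot\kappa\cdot\eta_y\big)=(f^{yx}\circ\eta_w)\cdot(\lambda\circ g).$$
Both equal $\lambda\circ\eta_w$.

**(C3).** By (N) and (G), for any three distinct slots,
$$(\gamma_{xy})^z\cdot\eta_{xyz}=\eta_{yxz},\qquad\gamma_{yz}\cdot\eta_{xyz}=\eta_{xzy}.$$
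So both sides of (C3) become $\eta_{zyx}$ when precomposed with $\eta_{xyz}$.

**Formula and uniqueness.** For any pseudocommutativity, (C1) says that the transpose of $\gamma_{ts}$ under $(-)^s\dashv(-)|_s$ is $\kappa\cdot(\eta_{f,s})^t$. Hence $\gamma_{ts}=\varepsilon\cdot\kappa^s\cdot(\eta_{f,s})^{ts}$. ∎

## 4. A by-product: the multicategorical structure

Assume now that $J$ is a strict multifunctor, as in [S, Theorem 4.7]. Bold letters denote tuples of unary maps or of 2-cells, and operations on them are taken entrywise.

A *multicategorical structure* on $T$ [S, Definitions 3.8 and 4.5] consists of the following.

1. Functors $a\mapsto Ta$ on maps of all arities, with invertible 2-cells $\hat T:T(a\circ_xb)\Rightarrow Ta\circ_xTb$ and $\tilde T:T1\Rightarrow1$. These satisfy the associativity law and the two unit laws of a pseudofunctor.
2. Invertible 2-cells $\iota_a:i\circ Ja\Rightarrow Ta\circ\mathbf i$.
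3. For each $\alpha:h\circ Ja\Rightarrow Ta'\circ\mathbf g$, a 2-cell $\alpha^\dagger:h^*\circ Ta\Rightarrow Ta'\circ\mathbf g^*$.

Given also $\beta:k\circ Ja'\Rightarrow Ta''\circ\mathbf l$, put $\delta=(\beta^\dagger\circ\mathbf g)\cdot(k^*\circ\alpha)$. The remaining axioms are
$$(\alpha^\dagger\circ\mathbf i)\cdot(h^*\circ\iota_a)\cdot(\eta_h\circ Ja)=(Ta'\circ\eta_{\mathbf g})\cdot\alpha, \tag{D1}$$
$$(\beta^\dagger\circ\mathbf g^*)\cdot(k^*\circ\alpha^\dagger)\cdot(\mu_{k,h}\circ Ta)=(Ta''\circ\mu_{\mathbf l,\mathbf g})\cdot\delta^\dagger, \tag{D2}$$
$$(Ta\circ\boldsymbol\theta)\cdot\iota_a^\dagger=\theta\circ Ta. \tag{D3}$$

**Corollary.** *Every lax-idempotent strong relative pseudomonad along $J$ is multicategorical.*

*Proof.* Call an arrow *universal* if it has the form $\alpha\cdot\eta_{x_1\dots x_n}$, with $\alpha$ an invertible 2-cell and $n\ge0$. Such arrows have property (U), and by (N) they are closed under composition.

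If $v$ is universal and $F\cong f^x$, then $F\circ_xv$ is universal, by (M). Using $\gamma$ and $\kappa$, this applies to any $F$ obtained from $f^{x_1\dots x_n}$ by substituting maps into slots other than $x=x_m$. Changing one slot at a time, we conclude:

> $(\ast)$ If $v_1,\dots,v_n$ are universal, then so is $f^{x_1\dots x_n}\circ(v_1,\dots,v_n)$.

Let $j:i\to1$ be the arrow given by the identity 2-cell of $i$. Precomposing (A2) with the unit and using (N) and (M) gives $f^*(\theta i\cdot\eta_i)\cdot\eta_f=\eta_f$. Cancel $\eta_f$, take $f=i$ and use $i^*\cong1$ to obtain $\theta i\cdot\eta_i=1$. Thus $j=\theta\cdot\eta$, and $j$ is universal.

*Items 1 and 2.* Put $Ta=(i\circ Ja)^{x_1\dots x_n}$ and $u_a=\eta_{x_1\dots x_n}:i\circ Ja\to Ta$. Let $\iota_a$ be the invertible 2-cell underlying $u_a$.

For arrows $u:i\circ Ja\to A$ and $v:i\circ Jb\to B$ supported on all slots, define
$$u\star v:i\circ J(a\circ_xb)\to A\circ_xB$$
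to be the 2-cell $u\circ_xJb$ followed by the arrow $A\circ(j,\dots,v,\dots,j)$. This is the usual pasting of squares. It is therefore associative, has unit $j$, and satisfies $(\alpha\cdot u)\star(\beta\cdot v)=(\alpha\circ_x\beta)\cdot(u\star v)$ for 2-cells $\alpha,\beta$.

By $(\ast)$, the arrow $u_a\star u_b$ is universal. Hence there is a unique invertible $\hat T$ with $\hat T\cdot u_{a\circ_xb}=u_a\star u_b$. Put $\tilde T=\theta$, so that $\tilde T\cdot u_1=j$.

Precomposed with $u_{a\circ b\circ c}$, both sides of the associativity law become $u_a\star u_b\star u_c$. Precomposed with $u_a$, the unit laws become $j\star u_a=u_a=u_a\star j$.

*Item 3.* Let $e_h:h\circ Ja\to h^*\circ Ta$ be the 2-cell $\eta_h\circ Ja$ followed by the arrow $h^*\circ u_a$. It is universal by $(\ast)$. Axiom (D1) reads
$$\alpha^\dagger\cdot e_h=(Ta'\circ\eta_{\mathbf g})\cdot\alpha,$$
and we take this as the definition of $\alpha^\dagger$.

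By (M), $(\mu_{k,h}\circ Ta)\cdot e_{k^*h}=k^*\circ e_h$. So by (D1) and (M), both sides of (D2) become $(\beta^\dagger\circ\eta_{\mathbf g})\cdot(k^*\circ\alpha)$ when precomposed with $e_{k^*h}$. By (D1) and $\theta\cdot\eta=j$, both sides of (D3) become $u_a$ when precomposed with $e_i$. ∎

The Theorem and Corollary apply in particular to the presheaf construction, whose strength is defined by left Kan extension [S, Proposition 6.1]. This recovers [S, Theorem 6.2].

## 5. A note on the definition

The definition in [S] calls $\eta$ a "natural family" without displaying (A3). Reading it as we do adds no hypothesis to the theorem proved there.

For changes of kind (a), the proof of [S, Theorem 5.4] itself uses (A3): it is one of the "naturality squares" in the verification of the unit axiom. For kinds (b) and (c), the constraints supplied by the pseudomonad structure are $\mu_{i\circ Ja,f}$ and $\mu_{f,i\circ Ja}\cdot(\eta_{f,z}\circ_zJa)^z$. For these, (A3) follows at once from (N) and (M), neither of which depends on (A3).

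The theorem would be false if "natural" referred only to 2-cells $f\Rightarrow f'$. Let $\mathbb C$ have two objects $A,B$ and exactly one map for each list of inputs and output. Give each map the group $\mathbb Z$ of 2-cells, with every composition given by addition. Let $\mathbb D$ be terminal, let $J$ pick out $A$, and let $T$ pick out $B$. Let strengthening act as the identity on $\mathbb Z$, and put $\eta=\mu=\theta=0$. Then (A1), (A2) and the adjunctions hold.

Take the constraints of kinds (b) and (c) to be $0$. For substitution of $g$, let $\kappa$ be the number of inputs of $g$ equal to $A$, minus one if its output is $A$. This number is additive under substitution and vanishes on identities, so strengthening is pseudonatural. But $\kappa$ is the integer $1$ for $g=i$. Hence (C1) forces both $\gamma_{xy}$ and $\gamma_{yx}$ to be the integer $1$, and they are not mutually inverse.
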